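\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calX}{\mathcal X}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfC}{\mathsf C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
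\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Links and the vanishing of odd cohomology]{Moment Angle Complexes, Links and the Vanishing of Odd Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a simplicial complex on $[m]$, let $\sfG$ be a closed subgroup of $\sfT=\mathrm U(1)^m$ and put $\sfR=\sfT/\sfG$. Luo, Matsumura and Moore showed that the equivariant cohomology $H^*_\sfG(\calZ_K;\ZZ)$ of the moment angle complex is a quotient of the Stanley--Reisner ring exactly when $\Tor_1^{\ZZ[\sfR^*]}(\ZZ[K],\ZZ)=0$. We determine the support of every $\Tor_j$ from the links of $K$ and the ranks of certain integer matrices. This decides their condition for all $K$ and $\sfG$. We prove a corresponding criterion for complex cobordism and for every complex oriented theory with even Noetherian coefficient ring. We also show that odd integral cohomology, if there is any, occurs in degree at most $2\dim K+5$, and that this bound is sharp. For a compact toric orbifold of real dimension $2n$, the vanishing of a single cohomology group of odd degree at least $2n+3$ forces all odd cohomology to vanish.
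\end{abstract}
\maketitle

\section{{\bf Introduction}}

By theorems of Danilov \cite{Da}, Jurkiewicz \cite{Ju} and Davis--Januszkiewicz \cite{DJ}, the integral cohomology of a compact toric manifold is a Stanley--Reisner ring modulo linear forms. For toric orbifolds \cite{LT,BCS,PS}, regarded as stacks, this presentation remains correct over $\QQ$ but can fail over $\ZZ$.

Luo--Matsumura--Moore \cite{LMM} studied the failure in the following generality. Let $\calZ_K$ be the moment angle complex of a simplicial complex $K$ on $[m]$, and let $\sfG$ be a closed subgroup of $\sfT=\mathrm U(1)^m$. The projection to $\sfR=\sfT/\sfG\cong\mathrm U(1)^n$ is given by an integer $n\times m$ matrix $B$. Its rows are linear forms $u_1,\dots,u_n$, which make the Stanley--Reisner ring $\ZZ[K]=H^*_\sfT(\calZ_K;\ZZ)$ an algebra over $\ZZ[\sfR^*]=\ZZ[u_1,\dots,u_n]$. We abbreviate
\[
\Tor_j:=\Tor_j^{\ZZ[\sfR^*]}(\ZZ[K],\ZZ).
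\]
Their characterization theorem \cite[Theorem B]{LMM} states that
\begin{equation}\label{LMM}
\Tor_1=0\iff H^*_\sfG(\calZ_K;\ZZ)=\ZZ[K]/(u_1,\dots,u_n)\iff H^{odd}_\sfG(\calZ_K;\ZZ)=0 .
\end{equation}

Franz \cite{Fr} has since described the cup product of $H^*_\sfG(\calZ_K;\ZZ)$ in terms of $\Tor$. For coordinate subtori, Panov--Zeinikesheva \cite{PZ} and Amelotte--Briggs \cite{AB} studied the different question of freeness over $H^*(B\sfG)$. For symplectic quotients, Pomerleano--Teleman \cite{PT} proved Kirwan surjectivity after inverting the orders of the stabilizers. These results do not identify the pairs $(K,\sfG)$ that satisfy \eqref{LMM}. Our purpose is to identify them, to do the same in other cohomology theories, and to find the degrees in which a failure can be seen.

Put $\FF_0=\QQ$. For a face $\sigma\in K$, possibly empty, let $B_\sigma$ consist of the columns of $B$ indexed by $\sigma$. For $p$ a prime or $0$, define
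\[
\rho_p(\sigma)=n-\rank_{\FF_p}B_\sigma,\qquad
\lambda_p(\sigma)=\inf\{\,i\mid \tilde H^{i-1}(\lk\sigma;\FF_p)\ne0\,\}.
\]
Thus $\lambda_p(\sigma)=0$ for a maximal face, and $\lambda_p(\sigma)=\infty$ if the link is $\FF_p$-acyclic. Let $\fp_{\sigma,p}\subset\ZZ[K]$ be the preimage of the ideal of $\FF_p[K]$ generated by the $u_i$ and the variables $x_j$ with $j\notin\sigma$. This is a prime ideal. Finally, set $\epsilon_0=0$, and $\epsilon_p=1$ for $p>0$. In Section \ref{proofs} we prove

\begin{thma}
For all $K$, $\sfG$ and $j\ge0$, the support of $\Tor_j$ in $\Spec\ZZ[K]$ is the union of the sets $V(\fp_{\sigma,p})$ over the pairs $(\sigma,p)$ with
\[
\rho_p(\sigma)-\lambda_p(\sigma)-\epsilon_p\ge j .
\]
In particular, the conditions \eqref{LMM} hold if and only if
\[
\lambda_0(\sigma)\ge\rho_0(\sigma)\quad\text{and}\quad\lambda_p(\sigma)\ge\rho_p(\sigma)-1
\]
for every face $\sigma$ and every prime $p$.
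\end{thma}

Both \eqref{LMM} and this criterion extend beyond ordinary cohomology. By an \emph{even theory} we mean a complex oriented, homotopy commutative ring spectrum $E$ whose coefficient ring $\Lambda=E^*$ is concentrated in even degrees. Its Borel cohomology $E^*_\sfT(\calZ_K)$ is the completed Stanley--Reisner ring $\Lambda\ps K$, and $u_i$ now denotes the Euler class of the $i$-th row of $B$. For a prime $p$, let $J_p\subset\Lambda$ be the ideal generated by the coefficients of the $p$-series $[p](t)$. If $\Lambda$ is Noetherian, put
\[
e_p=\grade(p\Lambda,\Lambda),\qquad g_p=\grade(J_p,\Lambda),
\]
where the unit ideal has grade $\infty$. Put $e_0=g_0=0$ if $\Lambda\otimes\QQ\neq0$, and $e_0=g_0=\infty$ otherwise. For $E=MU$ put $e_0=g_0=0$, $e_p=1$ and $g_p=\infty$.

\begin{thmb}
Let $E$ be $MU$ or an even theory with Noetherian coefficient ring. For all $K$ and $\sfG$, the following are equivalent:
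\begin{enumerate}
\item $u_1,\dots,u_n$ is a regular sequence in $\Lambda\ps K$;
\item restriction induces an isomorphism $\Lambda\ps K/(u_1,\dots,u_n)\cong E^*_\sfG(\calZ_K)$;
\item $E^{odd}_\sfG(\calZ_K)=0$;
\item $\lambda_p(\sigma)\ge\max\{\rho_0(\sigma)-e_p,\ \rho_p(\sigma)-g_p\}$ for every face $\sigma$ and every $p$, prime or $0$.
\end{enumerate}
\end{thmb}

Some finiteness assumption on $\Lambda$ is needed here, see Example \ref{nonnoeth}.

The last condition in \eqref{LMM} concerns infinitely many groups. In Section \ref{degrees} we reduce it to a range of degrees that depends neither on $\sfG$ nor on the number of vertices.

\begin{thmc}
Let $d=\dim K+1$.
\begin{enumerate}
\item If $H^k_\sfG(\calZ_K;\ZZ)=0$ for all odd $k\le 2d+3$, then $H^{odd}_\sfG(\calZ_K;\ZZ)=0$.
\item If $H^k_\sfG(\calZ_K;\ZZ)\ne0$ for infinitely many odd $k$, then this holds for every odd $k\ge2d+3$.
\end{enumerate}
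For each $d\ge2$, the number $2d+3$ is optimal in both statements.
\end{thmc}

For toric orbifolds all links are homology spheres, and the three theorems take the following form.

\begin{cord}
Let $\calX=[\calZ_K/\sfG]$ be a quasi-toric orbifold or a complete effective toric Deligne--Mumford stack, of real dimension $2n$. Let $r_p$ be the largest $p$-rank of an isotropy group of $\calX$.
\begin{enumerate}
\item For $j\ge1$ and a prime $p$, we have $\Tor_j\otimes\ZZ_{(p)}\ne0$ if and only if $j<r_p$.
\item Fix any odd $k\ge2n+3$. The conditions \eqref{LMM} hold if and only if $H^k(\calX;\ZZ)=0$, if and only if all isotropy groups are cyclic.
\item For $E$ as in Theorem B, we have $E^*(\calX)=\Lambda\ps K/(u_1,\dots,u_n)$ if and only if $r_p\le g_p$ for all primes $p$. This always holds for $MU$. For $BP\langle h\rangle$ it holds exactly when $r_p\le h+1$, that is, when $\Tor_{h+1}\otimes\ZZ_{(p)}=0$.
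\end{enumerate}
\end{cord}

Several special cases have precedents. For rational cohomology and a locally free action, Theorem B comes down to Reisner's criterion \cite{Re}. For integral cohomology and a free action, it amounts to the exactness of the integral Atiyah--Bredon sequence of Franz--Puppe \cite{FP}. For classifying spaces of finite groups, the relation between odd cohomology and non-cyclic abelian subgroups goes back to Landweber \cite{La}, and the rank $h+1$ occurs in Strickland's work \cite{St} on the $BP\langle h\rangle$-cohomology of elementary abelian groups. Stanley--Reisner presentations are also known for the Chow rings \cite{Iw,JT} and the Grothendieck rings \cite{BoH} of toric stacks, and Hua \cite{Hu} applied Koszul complexes to the latter. Our main tool is Hochster's formula for local cohomology. In general the torsion of the links interacts with that of the isotropy groups, so the isotropy groups alone do not decide \eqref{LMM}; see Example \ref{RP2}.

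Sections \ref{bg} and \ref{algebra} contain the topological and algebraic preliminaries. Corollary D and the examples are in Section \ref{examples}.

\section{{\bf Moment Angle Complexes and Even Theories}}\label{bg}

\subsection{Integral cohomology}
Recall that $\calZ_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times(S^1)^{[m]\setminus\sigma}$.

\begin{notation}
The complex $K$ contains $\varnothing$ and may have ghost vertices. For $\sigma\in K$ we write $x_\sigma=\prod_{j\in\sigma}x_j$, and $\st\sigma$ for the join of the simplex $\sigma$ with $\lk\sigma$. Let $\sfT_\sigma\subset\sfT$ be the coordinate subtorus. The isotropy groups of $\sfG$ on $\calZ_K$ are the groups $\sfG_\sigma=\sfG\cap\sfT_\sigma$.

We write $u=(u_1,\dots,u_n)$ and denote Koszul homology by $H_j(u;-)$, so that $\Tor_j=H_j(u;\ZZ[K])$. The variables $x_j$ and the exterior generators of the Koszul complex are given \emph{weight} $1$.
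\end{notation}

\begin{thm}[{\cite[Theorem A]{LMM}}, see also \cite{Fr}]\label{additive}
For every $k$, the group $H^k_\sfG(\calZ_K;\ZZ)$ is isomorphic to the direct sum of the weight $w$ parts of $\Tor_j$ over all $(j,w)$ with $2w-j=k$.
\end{thm}

\subsection{Even theories}
Let $\Lambda$ be an evenly graded commutative ring. We write $\Lambda\ps{x_1,\dots,x_m}$ for the ring of finite sums of homogeneous power series, where $\deg x_j=2$. Its quotient by the monomials $x_\sigma$, $\sigma\notin K$, is denoted by $\Lambda\ps K$. If $\Lambda$ is concentrated in degree $0$, these rings are the polynomial ring and the Stanley--Reisner ring. Given a graded formal group law $F$ over $\Lambda$, the \emph{Euler class} of a character $(b_1,\dots,b_m)$ of $\sfT$ is
\[
[b_1](x_1)+_F\dots+_F[b_m](x_m).
\]

The Borel construction of $\calZ_K$ for $\sfT$ is homotopy equivalent to the subcomplex $\bigcup_{\sigma\in K}B\sfT_\sigma$ of $B\sfT$, see \cite{DJ,BP}. It has only even cells, and $E^*_\sfT(\calZ_K)=\Lambda\ps K$ for every even theory $E$. The equivalence of (1), (2) and (3) in Theorem B is therefore a case of the next statement. For ordinary cohomology, compare \cite[Theorem 1.1]{FP} and \cite[Section 5]{LMM}.

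\begin{prop}\label{gysin}
Let $E$ be an even theory and $X$ a non-empty $\sfT$-CW complex with $E^{odd}_\sfT(X)=0$. Then $E^{odd}_\sfG(X)=0$ if and only if $u$ is a regular sequence on $E^*_\sfT(X)$. In that case $E^*_\sfG(X)=E^*_\sfT(X)/(u)$.
\end{prop}

\begin{proof}
Let $X_i$ be the Borel construction of $X$ for the common kernel of the first $i$ rows of $B$, and let $M_i=E^*(X_i)$. Then $X_i$ is the circle bundle of a line bundle $L$ on $X_{i-1}$ with Euler class $u_i$. The Gysin sequence gives
\[
0\to M_{i-1}/u_iM_{i-1}\to M_i\to\ker(u_i\colon M_{i-1}\to M_{i-1})\to0,
\]
where the surjection lowers degrees by one. If $u$ is regular on $M_0$, we obtain $M_n=M_0/(u)$, which is even.

Conversely, suppose that $M_i^{odd}=0$. Then $u_i$ is injective on $M_{i-1}^{even}$ and surjective on $M_{i-1}^{odd}$. The tower
\[
\cdots\xrightarrow{u_i}M_{i-1}^{k-4}\xrightarrow{u_i}M_{i-1}^{k-2}\xrightarrow{u_i}M_{i-1}^{k}
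\]
is obtained by applying $\tilde E^k$ to the Thom spaces of $L^{\oplus s}$, $s\ge0$. Their union is contractible, so the inverse limit of the tower is zero by the Milnor sequence. For odd $k$ all maps in the tower are onto, and hence $M_{i-1}^k=0$. Thus $M_{i-1}$ is even, $u_i$ is injective on it, and $M_i=M_{i-1}/u_iM_{i-1}$. Descending induction on $i$ completes the proof.
\end{proof}

\section{{\bf Tools from commutative algebra}}\label{algebra}

For elements $u_1,\dots,u_{i+1}$ of a ring $A$, put $H_j'=H_j(u_1,\dots,u_i;A)$. There is an exact sequence
\begin{equation}\label{koszul}
0\to H'_j/u_{i+1}H'_j\to H_j(u_1,\dots,u_{i+1};A)\to\ker(u_{i+1}\colon H'_{j-1}\to H'_{j-1})\to0 .
\end{equation}
If $A$ is Noetherian and $I$ is an ideal, then by \cite[Proposition 1.2.10]{BH}
\begin{equation}\label{grade}
\grade(I,A)=\inf\{\depth A_P\mid P\supset I\text{ prime}\}.
\end{equation}
When the grade $g$ is finite, the infimum is attained at every associated prime of $\Ext^g_A(A/I,A)$. So if $A$ is graded and $I$ is homogeneous, homogeneous primes suffice.

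\begin{lem}\label{support}
Let $A$ be Noetherian, let $u=(u_1,\dots,u_n)$ be a sequence in $A$, and let $j\ge0$. A prime $P$ lies in the support of $H_j(u;A)$ if and only if there is a prime $P'$ with $(u)\subset P'\subset P$ and $\depth A_{P'}\le n-j$.
\end{lem}

\begin{proof}
We may assume $(u)\subset P$. The largest $i$ with $H_i(u;A_P)\ne0$ is $n-\grade((u),A_P)$, by \cite[Theorem 1.6.17]{BH}. Moreover $H_i(u;A_P)=0$ implies $H_{i+1}(u;A_P)=0$, by \eqref{koszul}, Nakayama's lemma and induction on $n$. Hence $H_j(u;A_P)\ne0$ exactly when the grade is at most $n-j$. Now apply \eqref{grade} to $A_P$.
\end{proof}

Let $L$ be a simplicial complex, $\Bbbk$ a field and $\mathfrak n\subset\Bbbk[L]$ the ideal of the variables. Hochster's formula \cite[Theorem 5.3.8]{BH} says that $H^i_{\mathfrak n}(\Bbbk[L])$ lives in multidegrees $a\le0$ whose support $\eta$ is a face, and that its part of multidegree $a$ has the dimension of $\tilde H^{i-|\eta|-1}(\lk_L\eta;\Bbbk)$. Consequently, if $\Bbbk$ has characteristic $p$ and $\tau\in K$, the depth of $\Bbbk[\lk\tau]$ at $\mathfrak n$ is
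\begin{equation}\label{hochster}
\delta_p(\tau):=\min\{\,|\sigma\setminus\tau|+\lambda_p(\sigma)\mid \tau\subset\sigma\in K\,\}.
\end{equation}

Now let $\Lambda$ be a Noetherian evenly graded ring. We use three standard facts about $\Lambda\ps L$.
\begin{itemize}
\item It is Noetherian. Its homogeneous ideals are finitely generated by the usual argument with initial forms, and this suffices by \cite[Theorem 1.5.5]{BH}.
\item It is flat over $\Lambda$. Indeed $M\otimes_\Lambda\Lambda\ps L=M\ps L$ for finitely generated graded modules $M$, and this is exact in $M$.
\item A finitely generated graded module $M$ with $M=(x_1,\dots,x_m)M$ is zero, because $1-a$ is a unit for every $a\in(x_1,\dots,x_m)$ of degree $0$.
\end{itemize}
By the last fact, \eqref{koszul} and \cite[Theorem 1.6.17]{BH}, a sequence of $n$ homogeneous elements of $(x_1,\dots,x_m)$ is regular if and only if it generates an ideal of grade at least $n$.

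\begin{lem}\label{series}
Let $\Lambda$ be a Noetherian evenly graded domain and $U=\Lambda\setminus\{0\}$. Let $c\le s$, and let $f_i\in\Lambda\ps{t_i}$ be non-zero and homogeneous for $1\le i\le c$. Then each $f_i$ acts injectively on $U^{-1}\Lambda\ps{t_1,\dots,t_s}/(f_1,\dots,f_{i-1})$.
\end{lem}

\begin{proof}
Before localization, this ring is $C\ps{t_i}$, where $C=\Lambda\ps{t_j:j\ne i}/(f_1,\dots,f_{i-1})$. The module $C$ has a finite filtration whose quotients are shifts of rings $C/\mathfrak c$, with $\mathfrak c$ a homogeneous prime. So $C\ps{t_i}$ is filtered by shifts of the domains $(C/\mathfrak c)\ps{t_i}$. If $\mathfrak c$ meets the image of $U$, this domain vanishes after localization. Otherwise $f_i$ is a non-zero element of it.
\end{proof}

\section{{\bf The Proof of the Link Criterion}}\label{proofs}

\subsection{Depth in $\Lambda\ps K$}
This subsection and the next are algebraic. We fix a Noetherian evenly graded ring $\Lambda$ with a graded formal group law, and put $A=\Lambda\ps K$. For $\sigma\in K$ let
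\[
D_\sigma=A/(x_j:j\notin\sigma)=\Lambda\ps{x_j:j\in\sigma}.
\]
For a prime $P\subset A$, the set $\tau=\{j\mid x_j\notin P\}$ belongs to $K$. We call it the \emph{face of $P$}.

\begin{lem}\label{depth}
Let $P\subset A$ be a prime with face $\tau$ and residue characteristic $p$, and let $Q$ be its image in $D_\tau$. Then
\[
\depth A_P=\depth (D_\tau)_Q+\delta_p(\tau).
\]
\end{lem}

\begin{proof}
After inverting $x_\tau$, the ring $A$ agrees with $\Lambda\ps{\st\tau}=D_\tau\ps{\lk\tau}$. This gives a flat local homomorphism $(D_\tau)_Q\to A_P$. Let $\Bbbk$ be the residue field at $Q$. The closed fibre has the same completion as the local ring of $\Bbbk[\lk\tau]$ at $\mathfrak n$, so its depth is $\delta_p(\tau)$. Depth is additive for flat local homomorphisms \cite[Proposition 1.2.16]{BH}.
\end{proof}

Given $\sigma$, choose a basis $\chi_1,\dots,\chi_s$ of the character lattice of $\sfT_\sigma$ and integers $a_i\ge0$ such that the $a_i\chi_i$ generate the same subgroup as the rows of $B_\sigma$. Let $t_i$ be the Euler class of $\chi_i$. The characters whose Euler classes lie in a given ideal form a subgroup. Therefore
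\begin{equation}\label{smith}
D_\sigma=\Lambda\ps{t_1,\dots,t_s},\qquad (u)D_\sigma=\bigl([a_1](t_1),\dots,[a_s](t_s)\bigr).
\end{equation}

Let $\fq\subset\Lambda$ be a homogeneous prime of residue characteristic $p$. Define
\[
\rho(\sigma,\fq)=\begin{cases}\rho_p(\sigma)&\text{if $p>0$ and $J_p\subset\fq$,}\\ \rho_0(\sigma)&\text{otherwise,}\end{cases}
\]
and
\[
\nu(\sigma,\fq)=\rho(\sigma,\fq)-\lambda_p(\sigma)-\depth\Lambda_\fq .
\]
Over a domain, a composite of non-zero power series without constant term is non-zero. So for $a\neq0$, the series $[a](t)$ vanishes modulo $\fq$ exactly when $p>0$, $p\mid a$ and $J_p\subset\fq$. It follows that precisely $n-\rho(\sigma,\fq)$ of the series in \eqref{smith} are non-zero modulo $\fq$.

\begin{prop}\label{key}
Let $\fq\subset\Lambda$ be a homogeneous prime.
\begin{enumerate}
\item For each $\sigma\in K$ there is a homogeneous prime $P\supset(u)$ over $\fq$ with $\depth A_P\le n-\nu(\sigma,\fq)$. If $\Lambda=\ZZ$ and $\fq=(p)$, we can take $P=\fp_{\sigma,p}$.
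\item For each prime $P\supset(u)$ over $\fq$ there is a $\sigma\in K$, containing the face of $P$, with $\depth A_P\ge n-\nu(\sigma,\fq)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be the residue characteristic of $\fq$.

(1) Put $c=n-\rho(\sigma,\fq)$, and number the series in \eqref{smith} so that the first $c$ are the ones that are non-zero modulo $\fq$. The ideal $Q=(\fq,t_1,\dots,t_c)$ of $D_\sigma$ is prime and contains $(u)$. The closed fibre of the flat map $\Lambda_\fq\to(D_\sigma)_Q$ has its maximal ideal generated by $c$ elements, so
\[
\depth(D_\sigma)_Q\le\depth\Lambda_\fq+c.
\]
Let $P\subset A$ be the preimage of $Q$. It equals $\fp_{\sigma,p}$ when $\Lambda=\ZZ$. Let $\tau\subset\sigma$ be the face of $P$. The $x_j$ with $j\in\sigma\setminus\tau$ lie in $Q$ and form a regular sequence in $D_\sigma$ with quotient $D_\tau$. By Lemma \ref{depth} and \eqref{hochster},
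\[
\depth A_P=\depth(D_\sigma)_Q-|\sigma\setminus\tau|+\delta_p(\tau)\le\depth\Lambda_\fq+c+\lambda_p(\sigma).
\]
The right hand side is $n-\nu(\sigma,\fq)$.

(2) Let $\tau$ be the face of $P$ and $Q$ the image of $P$ in $D_\tau$. Apply Lemma \ref{series}, over $\Lambda/\fq$, to the series \eqref{smith} for $\tau$. It shows that the maximal ideal of the closed fibre $(D_\tau/\fq D_\tau)_Q$ contains a regular sequence of length $n-\rho(\tau,\fq)$. By additivity of depth and Lemma \ref{depth},
\[
\depth A_P\ge\depth\Lambda_\fq+n-\rho(\tau,\fq)+\delta_p(\tau).
\]
Choose $\sigma\supset\tau$ attaining the minimum in \eqref{hochster}. Adding a column raises the rank of a matrix by at most one, so $\rho(\tau,\fq)\le\rho(\sigma,\fq)+|\sigma\setminus\tau|$. The claim follows.
\end{proof}

\subsection{Noetherian coefficients}

\begin{proof}[Proof of Theorem A]
Take $\Lambda=\ZZ$, so that $\nu(\sigma,(p))=\rho_p(\sigma)-\lambda_p(\sigma)-\epsilon_p$. If this number is at least $j$, then $V(\fp_{\sigma,p})$ lies in the support of $\Tor_j$, by Proposition \ref{key}(1) and Lemma \ref{support}.

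Conversely, a prime in the support contains a prime $P'\supset(u)$ with $\depth A_{P'}\le n-j$. Write $P'\cap\ZZ=(p)$. Proposition \ref{key}(2) gives a face $\sigma$ such that $\nu(\sigma,(p))\ge j$ and $x_i\in P'$ for all $i\notin\sigma$. The latter implies $P'\supset\fp_{\sigma,p}$. The last assertion of the theorem is the case $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem B for Noetherian $\Lambda$]
By Proposition \ref{gysin}, it remains to compare (1) and (4). By \eqref{grade}, the sequence $u$ is regular if and only if $\depth A_P\ge n$ for all homogeneous primes $P\supset(u)$. By Proposition \ref{key}, this means that $\nu(\sigma,\fq)\le0$ for all $\sigma$ and all homogeneous primes $\fq$.

Fix $\sigma$ and $p$, and let $\fq$ run through the homogeneous primes of residue characteristic $p$. We claim that
\[
\sup_\fq\bigl(\rho(\sigma,\fq)-\depth\Lambda_\fq\bigr)=\max\{\rho_0(\sigma)-e_p,\ \rho_p(\sigma)-g_p\}.
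\]
For $p>0$ this follows from $\rho_p(\sigma)\ge\rho_0(\sigma)$ and from \eqref{grade}, applied to $p\Lambda$ and to $J_p\supset p\Lambda$. For $p=0$, such primes exist exactly when $\Lambda\otimes\QQ\ne0$, and a minimal one has depth $0$. This proves the claim, and the claim identifies our condition with (4).
\end{proof}

\subsection{Complex cobordism}
Let $\Lambda=MU^*=\ZZ[y_1,y_2,\dots]$, where $\deg y_i=-2i$, and let $A=\Lambda\ps K$. Condition (4) now reads
\begin{equation}\label{MU}
\lambda_p(\sigma)\ge\rho_0(\sigma)-\epsilon_p\qquad\text{for all $\sigma$ and $p$.}
\end{equation}

\begin{proof}[Proof of Theorem B for $MU$]
Assume \eqref{MU}. Let $\Lambda_N=\Lambda/(y_i:i>N)$, with the induced formal group law, and $A_N=\Lambda_N\ps K$. For $\Lambda_N$ we have $e_0=0$ and $e_p=1\le g_p$. Modulo $p$ and decomposables, the coefficient of $t^{p^i}$ in $[p](t)$ is a unit multiple of $y_{p^i-1}$, see \cite[Appendix 2]{Ra}. Hence $g_p$ tends to infinity with $N$, for each prime $p$. For all but finitely many $p$ we have $\rho_p=\rho_0$ on all faces. Thus $\Lambda_N$ satisfies (4) for large $N$, and $u$ is regular in $A_N$ by the algebraic argument just given.

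In each degree, $A$ is the inverse limit of the $A_N$. For large $N$ the sequences
\[
0\to A_N/(u_1,\dots,u_{i-1})\xrightarrow{u_i}A_N/(u_1,\dots,u_{i-1})\to A_N/(u_1,\dots,u_i)\to0
\]
are exact. The transition maps are onto, so they stay exact in the limit. By induction on $i$, the ring $A/(u_1,\dots,u_i)$ is the limit of the $A_N/(u_1,\dots,u_i)$, and $u$ is regular in $A$.

Conversely, assume that $u$ is regular in $A$, and let $\sigma\in K$. Let $\sfC$ be the identity component of $\sfG_\sigma$, and let $\tau\subset\sigma$ be the set of coordinates that are non-trivial on $\sfC$. Then $\sfC$ is also the identity component of $\sfG_\tau$, so
\begin{equation}\label{ranks}
\rho_0(\tau)=n-|\tau|+\dim\sfC=\rho_0(\sigma)+|\sigma\setminus\tau| .
\end{equation}
Choose coordinates \eqref{smith} for $\tau$ with $a_i\neq0$ exactly for $i\le c=n-\rho_0(\tau)$. Put $\bar D=D_\tau/(t_1,\dots,t_c)=MU^*(B\sfC)$, and write $x'$ for the sequence of the $x_j$ with $j\notin\tau$.

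The ideal $(t_1,\dots,t_c,x')$ of $A$ contains $u$. So the Koszul cohomology $H^i(t_1,\dots,t_c,x';A)$ vanishes for $i<n$, by \cite[Theorem 1.6.16]{BH}, which holds over any ring. After inverting $x_\tau$, we may replace $A$ by $D_\tau\ps{\lk\tau}$, and this cohomology becomes
\[
H^{i-c}(x';\bar D\ps{\lk\tau})[x_\tau^{-1}]=H^{i-c}(x';\ZZ[\lk\tau])\otimes_\ZZ\bar D[x_\tau^{-1}].
\]
The equality holds because $\bar D$ is torsion-free and $H^*(x';\ZZ[\lk\tau])$ lives in finitely many weights.

For every prime $p$, the ring $\bar D/p$ is a domain, in which non-trivial characters of $\sfC$ have non-zero Euler classes. Hence $\bar D[x_\tau^{-1}]/p\neq0$, so $\bar D[x_\tau^{-1}]$ is faithfully flat over $\ZZ$. It follows that $H^i(x';\ZZ[\lk\tau])=0$ for $i<\rho_0(\tau)$. By universal coefficients, $\delta_p(\tau)\ge\rho_0(\tau)-\epsilon_p$. Together with \eqref{hochster} and \eqref{ranks}, this gives \eqref{MU}.
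\end{proof}

\begin{rem}
By \cite[Section 5.2]{LMM}, the ring $\ZZ[K]$ is free over $\ZZ[\sfR^*]$ exactly when $H^*_\sfG(\calZ_K;\ZZ)$ is even and torsion-free. This says that $H^{odd}_\sfG(\calZ_K;\FF_p)=0$ for all primes $p$. For $H\FF_p$ we have $e_p=g_p=0$. So freeness is equivalent to $\lambda_p(\sigma)\ge\rho_p(\sigma)$ for all faces $\sigma$ and all primes $p$.
\end{rem}

\section{{\bf The Degrees of the Odd Classes}}\label{degrees}

In this section $\Lambda=\ZZ_{(p)}$, where $\ZZ_{(0)}=\QQ$. Modules are graded by weight, with $M(a)_w=M_{a+w}$. A \emph{cone vertex} of a complex is a vertex that lies in every maximal face. For the second part of Theorem C we need a bound to which cone vertices do not contribute.

\begin{prop}\label{bound}
Suppose that all faces of $K$ have at most $d$ vertices, and let $\omega$ be a set of cone vertices of $K$. If $H_1(u;\Lambda[K])\ne0$, then it is non-zero in some weight at most $d+2-|\omega|$.
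\end{prop}

\begin{proof}
Put $S=\Lambda[x_1,\dots,x_m]$ and $A=\Lambda[K]$. Let $g<n$ be maximal such that $u_1,\dots,u_g$ is regular in $A$, and put $\bar A=A/(u_1,\dots,u_g)$. Then $u_{g+1}$ lies in an associated prime $P$ of $\bar A$, and $\depth A_P=g$. We shall find an element of $\bar A$ of small weight that is killed by $P$.

\emph{Step 1: the prime $P$ is linear.} Let $\tau$ be the face of $P$. Let $\Bbbk$ be the residue field of $P\cap\Lambda$, and let $\epsilon\in\{0,1\}$ be the height of $P\cap\Lambda$. Put $\delta=\depth\Bbbk[\lk\tau]$, so that $|\tau|+\delta\le d$. Consider the linear ideal
\[
\bar P=(u_1,\dots,u_g)+(x_j:j\notin\tau)\subset\Bbbk[x]:=\Bbbk[x_1,\dots,x_m].
\]
Its preimage in $S$ defines a prime $P'\subset P$ of $A$, which also has face $\tau$. Since $P'$ contains $u_1,\dots,u_g$, we have $\depth A_{P'}\ge g=\depth A_P$. The ring $D_\tau$ is regular, so the first summand in Lemma \ref{depth} is a height. This forces $P'=P$. The same lemma now gives
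\[
g=\epsilon+c+\delta,
\]
where $c$ is the rank over $\Bbbk$ of the first $g$ rows of $B_\tau$.

\emph{Step 2: a class on the star.} Put $N=\Bbbk[x]/\bar P$. Since $\Bbbk[\st\tau]=\Bbbk[x_j:j\in\tau]\otimes\Bbbk[\lk\tau]$, the K\"unneth formula gives
\[
\Ext^{c+\delta}_{\Bbbk[x]}(N,\Bbbk[\st\tau])\cong N(c)\otimes_\Bbbk\Ext^\delta_{\Bbbk[x_j:j\notin\tau]}(\Bbbk,\Bbbk[\lk\tau]).
\]
The last factor is non-zero, and it is the socle of $H^\delta_{\mathfrak n}(\Bbbk[\lk\tau])$. The elements of $\omega\setminus\tau$ are cone vertices of $\lk\tau$, so only faces containing $\omega\setminus\tau$ contribute to Hochster's formula. Hence this socle lies in weights at most $-|\omega\setminus\tau|$. The displayed module therefore has a homogeneous element $z$ with annihilator $\bar P$ and of weight at most $-c-|\omega\setminus\tau|$.

\emph{Step 3: passing to $K$.} We have $\st\tau=\st(\tau\setminus\omega)$. So multiplication by $x_{\tau\setminus\omega}$ defines a homomorphism of modules $\Bbbk[\st\tau]\to\Bbbk[K]$. Its composite with the restriction $\Bbbk[K]\to\Bbbk[\st\tau]$ is multiplication by $x_{\tau\setminus\omega}\notin\bar P$, which does not kill $z$. Thus $\Ext^{c+\delta}_{\Bbbk[x]}(N,\Bbbk[K])$ is non-zero in a weight at most
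\[
|\tau\setminus\omega|-c-|\omega\setminus\tau|=|\tau|-|\omega|-c .
\]
If $\epsilon=1$, this module is $\Ext^g_S(A/P,A)$, by Rees's lemma \cite[Lemma 3.1.16]{BH} applied to $p$. If $\epsilon=0$, it is $\Ext^g_S(A/P,A)\otimes\QQ$. By \cite[Lemma 1.2.4]{BH},
\[
\Ext^g_S(A/P,A)\cong\Hom_S(A/P,\bar A)(g).
\]
So $\bar A$ has a non-zero homogeneous element that is killed by $P$ and has weight at most
\[
|\tau|-|\omega|-c+g=|\tau|+\delta+\epsilon-|\omega|\le d+1-|\omega| .
\]

This element is killed by $u_{g+1}$, so it gives a non-zero class in $H_1(u_1,\dots,u_{g+1};A)$ of weight at most $d+2-|\omega|$. By \eqref{koszul}, the part of lowest weight of $H_1(u_1,\dots,u_i;A)$ injects into $H_1(u_1,\dots,u_{i+1};A)$. The proposition follows.
\end{proof}

\begin{prop}\label{allweights}
If the support of $\Tor_1$ is not contained in $V(x_1,\dots,x_m)$, then $\Tor_1$ is non-zero in every weight $w\ge d+2$, where $d=\dim K+1$.
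\end{prop}

\begin{proof}
By Theorem A, the support contains a prime $\fp=\fp_{\sigma,p}$ whose face $\tau$ is non-empty. Let $W$ be the kernel of $B_\sigma$ over $\FF_p$, regarded as a subspace of $\FF_p^m$. Then $\tau$ is the set of coordinates that do not vanish identically on $W$.

Let $\Lambda=\ZZ_{(p)}$. The module $H=H_1(u;\Lambda[\st\tau])$ has the same localization at $\fp$ as $\Tor_1$, so it is non-zero. Proposition \ref{bound}, applied to $\st\tau$ with $\omega=\tau$, shows that $H$ is non-zero in a weight $w_0\le d+2-|\tau|$. This part of $H$ is finitely generated over $\Lambda$. So it contains a class $z$ with non-zero image in
\[
H\otimes_\Lambda\FF_p\subset H_1(u;\FF_p[\st\tau]).
\]

Let $C\subset\FF_p[\st\tau]$ be the subalgebra generated by the linear forms that vanish on $W$. It contains the $u_i$. Since $W\subset\FF_p^\tau$, the ring $\FF_p[\st\tau]$ is a polynomial ring $C[y_1,\dots,y_s]$, where the $y_i$ are linear forms in the $x_j$, $j\in\tau$, that restrict to a basis of $W^*$. Therefore
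\[
H_1(u;\FF_p[\st\tau])=H_1(u;C)[y_1,\dots,y_s].
\]
For $j\in\tau$, the variable $x_j$ is the sum of a non-zero linear form in the $y_i$ and an element of $C$. Looking at terms of highest degree in the $y_i$, we see that $x_j$ acts injectively on this module.

Fix $j\in\tau$ and $a\ge0$. Multiplication by $x_\tau$ maps $\Lambda[\st\tau]$ to $\Lambda[K]$. It sends $x_j^az$ to a class in $H_1(u;\Lambda[K])=\Tor_1\otimes\Lambda$ of weight $w_0+|\tau|+a$. This class is non-zero, because its image in $H_1(u;\FF_p[\st\tau])$ is $x_\tau x_j^az$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem \ref{additive}, the odd cohomology is the sum of the $\Tor_j$ with $j$ odd, and the weight $w$ part of $\Tor_1$ contributes to degree $2w-1$. By Theorem A, the support of $\Tor_j$ is contained in that of $\Tor_1$ for all $j\ge1$.

If there is any odd cohomology, then $\Tor_1\otimes\ZZ_{(p)}\ne0$ for some $p$. Proposition \ref{bound} with $\omega=\varnothing$ gives (1). If there is odd cohomology in infinitely many degrees, then some $\Tor_j$ with $j$ odd is non-zero in infinitely many weights. As it is finitely generated, its support is not contained in $V(x_1,\dots,x_m)$. Proposition \ref{allweights} gives (2). Optimality is shown in Example \ref{sharp}.
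\end{proof}

\section{{\bf Toric Orbifolds and Examples}}\label{examples}

\begin{proof}[Proof of Corollary D]
Here $K$ triangulates $S^{n-1}$ and all the groups $\sfG_\sigma$ are finite; see \cite[Section 2]{LMM}. The link of $\sigma$ has the homology of a sphere of dimension $n-|\sigma|-1$. The elements of $\sfG_\sigma$ of order dividing $p$ form a group isomorphic to the kernel of $B_\sigma$ over $\FF_p$. Hence, for every prime $p$,
\[
\lambda_0(\sigma)=\lambda_p(\sigma)=\rho_0(\sigma)=n-|\sigma|,\qquad
\rho_p(\sigma)=n-|\sigma|+\rank_p\sfG_\sigma .
\]
By Theorem A, for $j\ge1$ the support of $\Tor_j$ is the union of the $V(\fp_{\sigma,p})$ with $p>0$ and $\rank_p\sfG_\sigma>j$. This proves (1), and shows that $\Tor_1=0$ exactly when all $\sfG_\sigma$ are cyclic.

The set $V(\fp_{\sigma,p})$ is an affine space over $\FF_p$ of dimension $\rank_p\sfG_\sigma$. So if $\Tor_1\ne0$, then Proposition \ref{allweights} applies with $d=n$, and $H^k(\calX;\ZZ)\ne0$ for every odd $k\ge 2n+3$. This proves (2).

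Condition (4) of Theorem B reduces to $\rank_p\sfG_\sigma\le g_p$. The coefficient ring of $BP\langle h\rangle$, taken in a form with a commutative product, is $\ZZ_{(p)}[v_1,\dots,v_h]$. There $J_p=(p,v_1,\dots,v_h)$, so $g_p=h+1$, while all other primes are units. This proves (3).
\end{proof}

\begin{exm}[The bound $2d+3$ is sharp]\label{sharp}
Let $d\ge2$, and let $\calX$ be the product of the weighted projective stacks $\mathbb P(1,2)$ and $\mathbb P(1,\dots,1,2)$, of complex dimensions $1$ and $d-1$. The complex $K$ is a sphere of dimension $d-1$. The cohomology rings of the factors are $\ZZ[y]/(2y^2)$ and $\ZZ[z]/(2z^d)$, see \cite{Ho}. Their torsion begins in degrees $4$ and $2d$. By the K\"unneth formula, for odd $k$ the group $H^k(\calX;\ZZ)$ is non-zero exactly when $k\ge2d+3$. The case $d=2$ is the example in \cite[Section 6]{LMM}.
\end{exm}

\begin{exm}[Cyclic isotropy is not sufficient in general]\label{RP2}
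Let $L$ be the barycentric subdivision of a triangulation of $\mathbb{RP}^2$, and let $K$ be the cone over $L$ with apex $v$. Let $\mathbf e_0,\dots,\mathbf e_3$ be a basis of $\ZZ^4$ and let $a\ge1$. Define $B$ by assigning $\mathbf e_i$ to the barycentre of each $i$-simplex and $a\mathbf e_3$ to $v$. Every isotropy group is trivial or cyclic of order $a$.

Faces that do not contain $v$ have contractible links. For $\varnothing\ne\sigma\in L$ we have $\lambda_p(\sigma\cup v)=3-|\sigma|$ and $\rho_p(\sigma\cup v)\le3-|\sigma|+\epsilon_p$. So only the face $v$, whose link is $L$, can violate the criterion of Theorem A. Here $\lambda_2(v)=2$, and $\lambda_p(v)=\infty$ for $p\ne2$. Moreover $\rho_2(v)$ is $3$ for odd $a$ and $4$ for even $a$. Hence $H^{odd}_\sfG(\calZ_K;\ZZ)=0$ if and only if $a$ is odd. In contrast, \eqref{MU} holds for every $a$, so that $MU^{odd}_\sfG(\calZ_K)=0$.
\end{exm}

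\begin{exm}[A finiteness assumption is needed in Theorem B]\label{nonnoeth}
Let $E$ be the trivial square-zero extension of $KU$ by $KU$ with $\QQ/\ZZ$-coefficients. It is an even theory with $\Lambda=(\ZZ\oplus\QQ/\ZZ)[\beta^{\pm1}]$ and $[2](t)=2t+\beta t^2$. Every $J_p$ is the unit ideal, so $g_p=\infty$ for all primes $p$. Let $K$ be a single vertex and $\sfG=\{\pm1\}$. Then condition (4) holds. However, $u_1=[2](x_1)$ annihilates the non-zero series $\sum_{i\ge0}2^{-i-1}(-\beta x_1)^i$, whose coefficients are taken in $\QQ/\ZZ$. So (1) fails, and by Proposition \ref{gysin} so do (2) and (3).
\end{exm}

\end{document}
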